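\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}

\begin{document}

\title{Surfaces of Constant Temperature for Interacting Glauber Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spin in contact with a heat bath relaxes at a rate $\alpha$ toward an
equilibrium average $\beta$. When the applied field is varied at fixed
temperature, these two numbers trace out an isotherm.

For one spin coupled to any finite, reversible, flip symmetric bath, the
isotherm is shown to be
$$\alpha(\beta)=\int_{-1}^{1}\frac{\rho(du)}{1-\beta^2u^2}$$
with $\rho$ a positive measure. Up to limits, every such curve occurs. The
isotherm proposed by Ford is not among them.

For an Ising ferromagnet with the field applied to every spin, the spectral
gap of the heat bath dynamics is shown to increase strictly with the field.
This holds on the ring and in the mean field model at every size and
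temperature. On an arbitrary connected graph it holds above an explicit
temperature, and also above an explicit field. The main tool is an identity
relating the slowest modes in opposite fields.
\end{abstract}
\maketitle

\section{Background on the Examples}

This note determines how the decay rate of Glauber dynamics \cite{glauber}
varies along a surface of constant temperature. Ford \cite{ford} considered
one spin with decay rate $\alpha$, equilibrium average $\beta$ and holding
times
\begin{equation}\label{hold}
\Delta t_\uparrow=\frac{2}{\alpha(1-\beta)},\qquad
\Delta t_\downarrow=\frac{2}{\alpha(1+\beta)} .
\end{equation}
A scaling principle introduced in \cite{ford0} led him to isotherms which
may be written
\begin{equation}\label{fordcurve}
\frac{\alpha(\beta)}{\alpha(0)}=\frac{\sqrt{1+\beta^2}}{1-\beta^2}
\sqrt{1+\log^2\frac{1+\beta}{1-\beta}} .
\end{equation}
His conclusion was that a field speeds up relaxation. Here the question is
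treated from the master equation, for two kinds of interacting system.
Throughout, $\theta$ is the temperature, $H$ is the field and
$h=\mu H/\theta$. Brackets denote Gibbs averages, $-L$ is the generator, and
$\lambda$ is the spectral gap, the least nonzero eigenvalue of $L$.

The first example is a spin $\sigma=\pm1$ attached to a bath with a finite
state space $\Omega$ and an involution $\eta\mapsto\bar\eta$. The energy is
$E(\sigma,\eta)-\mu H\sigma$, with $E(-\sigma,\bar\eta)=E(\sigma,\eta)$. Thus
$\beta=\tanh h$, and the conditional Gibbs laws $\pi_\pm$ of the bath do not
depend on $H$. While $\sigma=\pm1$ the bath runs an irreducible chain
reversible for $\pi_\pm$. The involution exchanges these two chains, and
their common gap is $\lambda_B$ (infinite if $|\Omega|=1$). At rate
$r(\eta)=r(\bar\eta)>0$ the spin is redrawn from its conditional Gibbs law.
The bath rates and $r$ may depend on $\theta$ in any way, but not on $H$.

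The spin is prepared up, with the bath distributed as $\pi_+$. Its average
$q(t)$ need not decay exponentially, so $\alpha$ is defined by
$$\frac1\alpha=\int_0^\infty\frac{q(t)-\beta}{1-\beta}\,dt .$$
When $|\Omega|=1$ this is Glauber's single spin, and $\alpha=\lambda=r$.
Section \ref{single} finds all the isotherms of this example.

The second example has $n\ge2$ spins and energy
$-\sum_{i<j}J_{ij}\sigma_i\sigma_j-\mu H\sum_i\sigma_i$. The couplings satisfy
$J_{ij}=J_{ji}\ge0$ and $J_{ii}=0$, and the positive ones form a connected
graph. Each spin is redrawn from its conditional Gibbs law at rate one. Set
$K_{ij}=J_{ij}/\theta$. Sections \ref{reversal}--\ref{hot} prove that
\begin{equation}\label{main}
\frac{d\lambda}{dh}>0\qquad(h>0)
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(a)] The graph is a ring with equal couplings, and $n\ge3$, $\theta$
and $h$ are arbitrary.
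\item[(b)] The graph is complete with equal couplings (the mean field model),
and $n$, $\theta$ and $h$ are arbitrary.
\item[(c)] $\max_i\sum_jK_{ij}\le1/8$, and the graph and $h$ are arbitrary.
\item[(d)] $h\ge\sum_{k\ne j}K_{ik}$ whenever $K_{ij}>0$, and the graph and
$\theta$ are arbitrary.
\end{itemize}

The closest rigorous results vary the couplings rather than the field. Nacu
\cite{nacu} proved that the zero field gap on a ring decreases in each
coupling, a case of a conjecture of Peres. Kargin \cite{kargin} proved
monotonicity in temperature for the mean field model. The use below of an
increasing eigenfunction and first order perturbation theory follows these
papers. In a field, the equations for the average spins of a chain no longer
close. Its relaxation time has been studied through the local equilibrium
approximation \cite{huang,coulon,pini}, which predicts faster relaxation in a
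field. No earlier proof of (\ref{main}) in cases (a)--(c) is known to the
author. Case (d) is an elementary by-product.

\section{Single Spin Development}\label{single}

Put $p_\pm=(1\pm\beta)/2$, and let $\mathcal E_\pm$ be the Dirichlet forms of
the two bath chains. A function $F$ of $(\sigma,\eta)$ is a pair $F_\pm$ of
functions of $\eta$, and
\begin{equation}\label{network}
\langle FLF\rangle=p_+\mathcal E_+(F_+)+p_-\mathcal E_-(F_-)
+\sum_\eta\frac{(F_+-F_-)^2}{R},\qquad
R=\frac1r\left(\frac1{p_+\pi_+}+\frac1{p_-\pi_-}\right).
\end{equation}
This describes a network of two layers joined by resistors $R(\eta)$. Each
joining resistor consists of two parts in series. The field multiplies the
conductances in one half of the network by $p_+$ and those in the other half
by $p_-$. The network is therefore a two component composite, and the
spectral method of Bergman, Milton, Golden and Papanicolaou
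\cite{bergman,milton,golden} can be adapted to it.

Let $\xi=\sigma-\beta$. The prepared state has density $1+\xi/(1+\beta)$
relative to equilibrium, so
$$1/\alpha=\langle\xi L^{-1}\xi\rangle/(4p_+p_-).$$
By Thomson's principle \cite{doyle}, $\langle\xi L^{-1}\xi\rangle$ is the
least dissipation of a flow whose divergence is $\xi$ times the Gibbs law.
That divergence equals $\pm2p_+p_-\pi_\pm$ on the two layers. Hence
$1/\alpha$ is $p_+p_-$ times the least dissipation of a unit flow from $\pi_+$
on the upper layer to $\pi_-$ on the lower.

For a vector $m$ on $\Omega$ with zero sum, let $W_\pm(m)$ be the least
dissipation of a flow with divergence $m$ in the network $\mathcal E_\pm$.
This is a quadratic form in $m$. Define symmetric positive definite matrices
$A_\pm$, independent of $\beta$, by
$$j^TA_\pm j=\sum_\eta\frac{j^2}{r\pi_\pm}
+W_\pm\bigl(j-(\mathbf 1^Tj)\pi_\pm\bigr).$$
Taking $j(\eta)$ to be the current through $R(\eta)$ and minimizing within
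each layer gives
$$\frac1\alpha=\min_{\mathbf 1^Tj=1}j^T(p_-A_++p_+A_-)j,
\qquad\text{that is,}\qquad
\alpha=\mathbf 1^T(p_-A_++p_+A_-)^{-1}\mathbf 1 .$$

Set $S=(A_++A_-)/2$, $U=S^{-1/2}(A_+-A_-)S^{-1/2}/2$ and
$\omega=S^{-1/2}\mathbf 1$. Then $\alpha=\omega^T(I-\beta U)^{-1}\omega$.
Since $I\pm U$ are positive definite, the spectrum of $U$ lies in $(-1,1)$.
The involution exchanges $A_+$ and $A_-$, so it fixes $\omega$ and
anticommutes with $U$. The spectral measure $\rho$ of $U$ at $\omega$ is
therefore symmetric, and
\begin{equation}\label{rep}
\alpha(\beta)=\int_{-1}^1\frac{\rho(du)}{1-\beta u}
=\int_{-1}^1\frac{\rho(du)}{1-\beta^2u^2}.
\end{equation}

Conversely, let $\rho\neq0$ be a symmetric positive measure with finite
support $\Omega\subset(-1,1)$. Choose
$$\bar u=-u,\qquad r=\sum_u\frac{\rho(u)}{1-u^2},\qquad
\pi_\pm(u)=\frac{\rho(u)}{r(1\mp u)},\qquad
E(\sigma,u)=-\theta\log\pi_\sigma(u),$$
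and let the bath be redrawn from $\pi_\sigma$ at rate $k$. As $k\to\infty$,
$W_\pm\to0$ and $A_\pm\to\mathrm{diag}[(1\mp u)/\rho(u)]$. So $\alpha$
converges to (\ref{rep}), locally uniformly on $|\beta|<1$. Such measures are
weakly dense among the finite symmetric positive measures on $[-1,1]$. Limits
give no further curves, because $\rho$ has mass $\alpha(0)$ and measures of
bounded mass on $[-1,1]$ form a weakly compact set.

The gap can be treated through the same network. Fix $0<z<\lambda_B$ and
regard $\mathcal E_\pm$ as matrices. Each
$Q_\pm=\mathcal E_\pm-z\,\mathrm{diag}(\pi_\pm)$ is invertible and has exactly
one negative eigenvalue. Let $Q=p_+Q_+\oplus p_-Q_-$, let $CF=F_+-F_-$, and
regard $R$ as a diagonal matrix. By (\ref{network}), $\lambda\le z$ exactly
when $Q+C^TR^{-1}C$ has at least two nonpositive eigenvalues. Write $\nu$ for
the number of nonpositive eigenvalues. Eliminating either diagonal block of
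$\bigl(\begin{smallmatrix}Q&C^T\\C&-R\end{smallmatrix}\bigr)$ and applying
Sylvester's law of inertia gives
$$|\Omega|+\nu(Q+C^TR^{-1}C)=2+\nu(-R-CQ^{-1}C^T).$$
Thus $\lambda\le z$ exactly when
$$p_+p_-(R+CQ^{-1}C^T)=
p_-\Bigl[\mathrm{diag}\frac1{r\pi_+}+Q_+^{-1}\Bigr]
+p_+\Bigl[\mathrm{diag}\frac1{r\pi_-}+Q_-^{-1}\Bigr]$$
is positive semidefinite. This matrix is affine in $\beta$, and $\lambda$ is
even in $\beta$. So the set $\{\beta:\lambda\le z\}$ is convex and symmetric.
The following has been proved.

\medskip\noindent\textbf{Theorem 1.} \emph{Every isotherm of the first
example has the form (\ref{rep}). The locally uniform limits of these
isotherms are exactly the curves (\ref{rep}) with $\rho$ a finite symmetric
positive measure on $[-1,1]$. Both $\alpha$ and $\min(\lambda,\lambda_B)$ are
nondecreasing in $|\beta|$.}
\medskip

In the time coordinates (\ref{hold}), equation (\ref{rep}) reads
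$$\int_{-1}^1\left[\frac{1+u}{\Delta t_\uparrow}
+\frac{1-u}{\Delta t_\downarrow}\right]^{-1}\rho(du)=1 .$$
A surface of constant temperature is therefore a level set of a symmetric
mixture of weighted harmonic means. These mixtures are the symmetric means of
Kubo and Ando \cite{kubo}. Equation (\ref{rep}) also gives
$$1\le\frac{\alpha(\beta)}{\alpha(0)}\le\frac1{1-\beta^2},$$
and measures concentrated near $0$ or near $\pm1$ show that both bounds are
sharp. The curve (\ref{fordcurve}) exceeds the upper bound at every
$\beta\ne0$, so no bath of this kind produces it.

\section{Field Reversal Development}\label{reversal}

The rest of the note concerns the second example, with $h>0$. Write
$$x_i=\sum_jK_{ij}\sigma_j,\qquad T_i=\tanh(x_i+h),\qquad s_i=1-T_i^2,\qquad
\partial_iF=\tfrac12\bigl(F|_{\sigma_i=1}-F|_{\sigma_i=-1}\bigr),$$
and $\partial_A=\prod_{a\in A}\partial_a$. A function is called increasing if
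all $\partial_iF\ge0$, and decreasing if all $\partial_iF\le0$. The update at
$i$ is $E_iF=F-(\sigma_i-T_i)\partial_iF$, and
\begin{equation}\label{gen}
L=\sum_i(1-E_i),\qquad
\langle FLG\rangle=\sum_i\langle s_i\,\partial_iF\,\partial_iG\rangle .
\end{equation}

The product rule is
$\partial_A(FG)=\sum_{B\subseteq A}(\partial_BF)_-(\partial_{A\setminus B}G)_+$,
where a subscript $\pm$ sets the spins in $A$ to $\pm1$. For $i\in A$ one has
$\partial_AE_iF=0$. For $i\notin A$,
\begin{equation}\label{update}
\partial_AE_iF=E_i^A\partial_AF+\sum_{\emptyset\ne B\subseteq A}
(\partial_BT_i)_-(\partial_i\partial_{A\setminus B}F)_+ ,
\end{equation}
where $E^A_i$ is the update with the spins in $A$ held at $-1$. Put
$L^A=\sum_{i\notin A}(1-E_i^A)$. Summing (\ref{update}) shows that
$(L-\lambda)F=G$ implies
\begin{equation}\label{diff}
(L^A+|A|-\lambda)\,\partial_AF=\partial_AG+\sum_{i\notin A}\;
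\sum_{\emptyset\ne B\subseteq A}
(\partial_BT_i)_-(\partial_i\partial_{A\setminus B}F)_+ .
\end{equation}

The first step is to identify the slowest mode. The projection on the
eigenspace of $\lambda$ is
\begin{equation}\label{proj}
\Pi F=\lim_{t\to\infty}e^{\lambda t}
\left(e^{-nt}e^{t\sum_iE_i}F-\langle F\rangle\right).
\end{equation}
Since $\partial_aT_i\ge0$, equation (\ref{update}) shows that $\Pi$ preserves
increasing functions. Let $M=\sum_i\sigma_i$ and $f=\Pi M$. For any $F$, both
$cM\pm F$ are increasing when $c$ is large. If $f$ vanished, both $\pm\Pi F$
would be increasing with mean zero, and $\Pi$ would vanish. Hence $f\ne0$.

By (\ref{diff}), any increasing $F$ in the eigenspace satisfies
\begin{equation}\label{first}
(L^{\{a\}}+1-\lambda)\,\partial_aF=\sum_{i\ne a}\partial_aT_i\,(\partial_iF)_+ .
\end{equation}
At a zero of $\partial_aF$ the left side is nonpositive and the right side is
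nonnegative, so both vanish. Then $\partial_aF$ vanishes at all adjacent
configurations, and hence everywhere. Also $\partial_iF$ has a zero whenever
$K_{ia}>0$. By connectedness $F$ is constant, so $F=0$.

It follows that $\partial_af>0$ everywhere, for every $a$. It also follows
that $\lambda$ is simple. Indeed, if $F\ne0$ is in the eigenspace, some $f-cF$
is increasing and has a vanishing difference, so it is zero. Finally,
averaging (\ref{first}) for $F=f$ in the stationary law of $L^{\{a\}}$ gives
$$\gamma:=1-\lambda>0 .$$

A simple eigenvalue is differentiable in $h$. First order perturbation theory
gives
\begin{equation}\label{hf}
\langle f^2\rangle\frac{d\lambda}{dh}=-\sum_a\langle f\,s_a\,\partial_af\rangle .
\end{equation}
Also, by (\ref{gen}),
\begin{equation}\label{neg}
\langle fD\rangle=\lambda^{-1}\sum_b\langle s_b\,\partial_bf\,\partial_bD\rangle<0
\qquad\text{if $D$ is decreasing and not constant.}
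\end{equation}

The second step is a concavity property. Suppose $K_{ia}K_{ib}>0$ with
$a\ne b$, and let $y=h+\sum_{k\ne a,b}K_{ik}\sigma_k$. For $y\ge0$ the
function
$$\tanh(y+c)+\tanh(y-c)=\frac{2\sinh2y}{\cosh2y+\cosh2c}$$
is nonincreasing in $|c|$. Comparing $c=K_{ia}\pm K_{ib}$ gives
$\partial_a\partial_bT_i\le0$. In cases (a) and (d), $y$ is always
nonnegative. By (\ref{update}), the class of increasing functions with all
$\partial_a\partial_bF\le0$ is then preserved by every $E_i$. This class
contains $M$, so (\ref{proj}) shows that
\begin{equation}\label{concave}
\partial_af\ \text{is decreasing in cases (a) and (d).}
\end{equation}
In case (d), changing a neighbor of $a$ from $-1$ to $+1$ never lowers
$|x_a+h|$, and raises it when all other spins are up. So $s_a\partial_af$ is
decreasing and not constant. Equations (\ref{hf}) and (\ref{neg}) prove
case (d).

At weaker fields $s_a$ need not be monotone, and a third step is required.
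Let $\check f(\sigma)=-f(-\sigma)$. This is the slowest mode in the field $-h$,
with the same eigenvalue, and
$\partial_a\check f(\sigma)=\partial_af(-\sigma)$. Define
$$\tilde s_a=\frac1{\cosh(x_a+h)\cosh(x_a-h)} .$$
Since $\tanh(x_a+h)-\tanh(x_a-h)=\tilde s_a\sinh2h$,
\begin{equation}\label{mirror}
(L-\lambda)\check f=-\sinh2h\sum_a\tilde s_a\,\partial_a\check f .
\end{equation}
The left side is orthogonal to $f$. This gives the field reversal identity
\begin{equation}\label{identity}
\sum_a\langle f\,\tilde s_a\,\partial_a\check f\rangle=0 .
\end{equation}
The remaining cases are proved by comparing (\ref{hf}) with (\ref{identity}).

\section{Ring and Mean Field Development}\label{ring}

In cases (a) and (b) all sites are equivalent, and $f=\Pi M$ has the
symmetries of the graph. Each term of (\ref{identity}) therefore vanishes.
It is enough to show $\langle fs_a\partial_af\rangle<0$ at one site $a$.

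The following comparison will be used twice. Let $F,g,\check g$ be functions
of $x_a$, with $F$ strictly increasing and $g,\check g>0$. Suppose that
\begin{equation}\label{ratio}
\frac{s_ag}{\tilde s_a\check g}=\frac{g/\cosh(x_a+h)}{\check g/\cosh(x_a-h)}
\end{equation}
is nonincreasing in $x_a$ and not constant. Under the Gibbs law reweighted by
$\tilde s_a\check g$, this positive ratio has negative covariance with $F$.
Consequently
\begin{equation}\label{cheb}
\langle F\tilde s_a\check g\rangle\le0
\quad\Longrightarrow\quad\langle Fs_ag\rangle<0 .
\end{equation}

Consider first the ring. Let $F,g,\check g$ be the conditional averages of
$f,\partial_af,\partial_a\check f$ given the two neighbors of $a$. By
reflection of the ring about $a$, they depend only on $x_a$.

The conditional law is that of an Ising ferromagnet in a field. By the FKG
inequality \cite{fkg}, increasing functions have nonnegative covariance under
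such a law. In particular their averages do not decrease when a conditioning
spin is raised. Now $\partial_af$ is decreasing by (\ref{concave}), so
$\partial_a\check f$ is increasing. Thus $F$ is strictly increasing, $g$ is
nonincreasing and $\check g$ is nondecreasing. Since
$\cosh(x-h)/\cosh(x+h)$ decreases strictly, so does (\ref{ratio}). The
conditional FKG inequality also gives
$$\langle F\tilde s_a\check g\rangle\le\langle f\tilde s_a\partial_a\check f\rangle=0,
\qquad
\langle fs_a\partial_af\rangle\le\langle Fs_ag\rangle .$$
Together with (\ref{cheb}), this proves case (a).

Consider next the mean field model, with $K_{ij}=K$ for $i\ne j$. Here
$f=f_m$ depends only on the number $m$ of up spins. Let $N=n-1$, and let
$k\in\{0,\dots,N\}$ count the up spins other than $a$. Then
$x_a=y_k:=K(2k-N)$. Take $g=\partial_af$ and $\check g=\partial_a\check f$,
and let $F$ be the conditional average of $f$ given $k$. It lies strictly
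between $f_k$ and $f_{k+1}$, so it increases strictly. Moreover
$\langle F\tilde s_a\check g\rangle=0$ and
$\langle Fs_ag\rangle=\langle fs_a\partial_af\rangle$. The ratio
(\ref{ratio}) equals $u_k/\check u_k$, where
$$u_k=\frac{f_{k+1}-f_k}{2\cosh(y_k+h)},\qquad
\check u_k=\frac{\check f_{k+1}-\check f_k}{2\cosh(y_k-h)} .$$
Set $c_k=u_{k+1}/u_k$ and $\check c_k=\check u_{k+1}/\check u_k$. It remains
to show $c_k\le\check c_k$ for $0\le k<N$, with one inequality strict.

The eigenvalue equation is
$$\lambda f_m=m\,e^{-y_{m-1}-h}u_{m-1}-(n-m)\,e^{y_m+h}u_m ,$$
where terms with a zero coefficient are omitted, here and below. Put
$w=e^{2K}$. Subtracting the equations at $m=k+1$ and $m=k$, and dividing by
$u_k$, gives
\begin{equation}\label{xy}
Y_k=-e^{2y_k+2h}X_k,\qquad
X_k:=(N-k)(wc_k-1)-\gamma,\qquad Y_k:=k(w/c_{k-1}-1)-\gamma .
\end{equation}
The checked quantities satisfy the same relations with $-h$ in place of $h$
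and with the same $\gamma$. At the ends $Y_0=X_N=-\gamma$, so $X_0>0>X_N$.

The sequence $X_k$ changes sign only once. To see this, note that for $k<N$
$$\left(1+\frac{X_k+\gamma}{N-k}\right)\left(1+\frac{Y_{k+1}+\gamma}{k+1}\right)=w^2,$$
with both factors positive. Compare this with the convex sequence
$$P_k=\left(1+\frac{\gamma}{N-k}\right)\left(1+\frac{\gamma}{k+1}\right)
=1+\frac{\gamma(n+\gamma)}{(N-k)(k+1)} .$$
A downward crossing $X_k\ge0>X_{k+1}$ has $Y_{k+1}>0$, so $P_k<w^2$. An upward
crossing $X_k<0\le X_{k+1}$ has $Y_{k+1}\le0$, so $P_k>w^2$. An upward
crossing would lie between two downward crossings, which convexity forbids.
Hence there is an index $1\le\ell\le N$ with $X_k\ge0$ for $k<\ell$ and
$X_k<0$ for $k\ge\ell$.

Now compare the two fields, starting from $Y_0=\check Y_0$. If $k<\ell$ and
$Y_k\ge\check Y_k$, then $Y_k\le0$ and
$$X_k=-e^{-2y_k-2h}Y_k\le-e^{-2y_k+2h}Y_k\le-e^{-2y_k+2h}\check Y_k=\check X_k .$$
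So $c_k\le\check c_k$, and therefore $Y_{k+1}\ge\check Y_{k+1}$. By induction
$c_k\le\check c_k$ for all $k<\ell$.

Start next from $X_N=\check X_N$. If $k\ge\ell$ and $X_k\le\check X_k$, then
$$Y_k=-e^{2y_k+2h}X_k>-e^{2y_k-2h}X_k\ge-e^{2y_k-2h}\check X_k=\check Y_k .$$
So $c_{k-1}<\check c_{k-1}$, and therefore $X_{k-1}<\check X_{k-1}$. By
downward induction $c_k<\check c_k$ for $\ell-1\le k<N$. This proves case (b).

\section{High Temperature Development}\label{hot}

In case (c) the sites need not be equivalent, and (\ref{identity}) is used
as a whole. Let $\epsilon=1/8$, so that $|x_i|\le\sum_jK_{ij}\le\epsilon$.
Put $\tau=\tanh h$ and
$$\phi(x)=\frac1{1+(1-\tau^2)\sinh^2x},\qquad
\psi(x)=\frac{\phi(x)\tanh x}{1+\tau\tanh x},\qquad
\chi=\frac{f-\check f}{2\tau}.$$
Then $\tilde s_a=(1-\tau^2)\phi(x_a)$ and
$s_a-\tilde s_a=-2\tau(1-\tau^2)\psi(x_a)$. Equations (\ref{hf}) and
(\ref{identity}) combine to give
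\begin{equation}\label{D}
\langle f^2\rangle\frac{d\lambda}{dh}=-2\tau(1-\tau^2)\langle fD\rangle,\qquad
D=\sum_a\bigl[\phi(x_a)\,\partial_a\chi-\psi(x_a)\,\partial_af\bigr].
\end{equation}
By (\ref{neg}) it suffices to prove $\partial_bD<0$ for every $b$.

For a smooth function $\Phi$, the mean value theorem gives
$\partial_B\Phi(x_i)=\Phi^{(|B|)}(x)\prod_{b\in B}K_{ib}$ for some
$|x|\le\epsilon$. The first three derivatives of $\tanh$ are bounded in
modulus by $1$, $1$ and $2$. On $|x|\le\epsilon$, direct differentiation gives
\begin{gather*}
1-\tanh^2x\le\phi\le1,\qquad |\phi'|\le\sinh2\epsilon<0.26,\qquad
|\phi''|\le2\cosh2\epsilon<2.1,\\
|\psi|\le1/7,\qquad \psi'\ge(1-\epsilon)^2-0.26/7>0.72 .
\end{gather*}

The slowest mode may be very unevenly spread over the graph, so it is
measured in weights taken from $f$ itself. Let $v_a$ and $V_a$ be the minimum
and maximum of $\partial_af$. Let $\underline s$ and $\overline s$ be the
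minimum and maximum of $\cosh^{-2}(x+h)$ on $|x|\le\epsilon$, so that
$\overline s\le e^{4\epsilon}\underline s$. Write $K$ for the matrix
$(K_{ij})$. Evaluating (\ref{first}) at a maximum and at a minimum of
$\partial_af$ gives the componentwise inequalities
$$\gamma V\le\overline s\,KV,\qquad \gamma v\ge\underline s\,Kv .$$
The first implies $\gamma\le\overline s\epsilon$. With
$\kappa=0.21>\epsilon e^{4\epsilon}$, the second then implies
\begin{equation}\label{weights}
0<z:=Kv\le\kappa v,\qquad Kz\le\kappa z .
\end{equation}
Write $\|\cdot\|$ for the maximum norm, note that $\partial_a\partial_a=0$,
and define
$$N_1(F)=\max_a\frac{\|\partial_aF\|}{v_a},\qquad
N_2(F)=\max_a\frac{\sum_b\|\partial_a\partial_bF\|}{z_a},\qquad
N_3(F)=\max_a\frac{\sum_{b,c}\|\partial_a\partial_b\partial_cF\|}{z_a}.$$

Evaluate (\ref{diff}) where $|\partial_AF|$ is largest. Since $\lambda<1$, the
quantity $(|A|-1)\|\partial_AF\|$ is at most the norm of the right side. Take
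$A=\{a,b\}$, sum over $b$, and use (\ref{weights}). The subsets $B=\{a\}$,
$\{b\}$ and $\{a,b\}$ give, in that order, the last three terms of
\begin{equation}\label{n2}
N_2(F)\le N_2(G)+\kappa N_2(F)+\epsilon N_2(F)+\epsilon N_1(F).
\end{equation}
For $F=f$, $G=0$ and $A=\{a,b,c\}$, the subsets $B$ of sizes one, two and
three give in the same way
$$2N_3(f)\le(\kappa+2\epsilon)N_3(f)+(2\kappa\epsilon+\epsilon^2)N_2(f)
+2\epsilon^2N_1(f).$$
The oscillation of $\partial_aF$ is at most
$2\sum_b\|\partial_a\partial_bF\|\le2\kappa v_aN_2(F)$. In particular
$N_1(f)\le1+2\kappa N_2(f)$. Solving these inequalities yields
$$N_2(f)\le\frac{\epsilon}{1-\kappa-\epsilon-2\kappa\epsilon}<0.21,\qquad
N_1(f)<1.09,\qquad N_3(f)<0.032 .$$
The function $\check f$ has the same three norms.

By (\ref{mirror}), $(L-\lambda)\chi=G$ with
$G=\sum_i\phi(x_i)\partial_i\check f$. The product rule and (\ref{weights})
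give
$$N_2(G)\le N_3(f)+0.26(\kappa+\epsilon)N_2(f)+2.1\,\epsilon N_1(f)<0.34 .$$
The function $\chi$ is even under $\sigma\to-\sigma$. So $\partial_a\chi$ is
odd, and its norm is half its oscillation. Hence
$N_1(\chi)\le\kappa N_2(\chi)$, and (\ref{n2}) yields
$$N_2(\chi)\le\frac{0.34}{1-\kappa-\epsilon-\kappa\epsilon}<0.54,\qquad
N_1(\chi)<0.12 .$$
Finally, the product rule applied to (\ref{D}) gives
$$\partial_bD\le z_b\left[0.26\,N_1(\chi)+N_2(\chi)+\tfrac17N_2(f)-0.72\right]
<-0.1\,z_b .$$
This proves case (c), and completes the proof of the following.

\medskip\noindent\textbf{Theorem 2.} \emph{In each of the cases (a)--(d), the
spectral gap of the heat bath dynamics satisfies $d\lambda/dh>0$ for $h>0$.}
\medskip

The sign of the couplings matters. Take a triangle with all $K_{ij}=-c$ and
let $c\to\infty$. At $h=0$ the limiting chain has a single closed class, made
of the six nonconstant configurations, so $\lambda$ has a positive limit. At
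$h=c$ the three configurations with one down spin become absorbing, so
$\lambda\to0$. Whether (\ref{main}) holds for every ferromagnet at every
temperature is not decided here. On the periodic square lattice with coupling
$J$, for example, the region where both $\theta<32J$ and $\mu H<3J$ is not
covered.

The equilibrium average spin $\beta=\langle M\rangle/n$ is odd in $h$, with
$d\beta/dh=\mathrm{Var}(M)/n>0$, while $\lambda$ is even in $h$. On the ring,
in the mean field model, and on every connected ferromagnet with
$\theta\ge8\max_i\sum_jJ_{ij}$, the slowest decay rate therefore increases
strictly with $|\beta|$ along the whole of each surface of constant
temperature.

\section{Bibliography}

\begin{thebibliography}{99}

\bibitem{glauber} R. J. Glauber,
``Time-Dependent Statistics of the Ising Model,''
J. Math. Phys. 4, 294, 1963.

\bibitem{ford} D. Ford,
``Surfaces of Constant Temperature for Glauber Dynamics,''
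arXiv preprint, January 2006.

\bibitem{ford0} D. Ford,
``Surfaces of Constant Temperature in Time,''
arXiv:cond-mat/0510291, 2005.

\bibitem{nacu} \c{S}. Nacu,
``Glauber Dynamics on the Cycle is Monotone,''
Probab. Theory Relat. Fields 127, 177, 2003.

\bibitem{kargin} V. Kargin,
``Relaxation Time is Monotone in Temperature in the Mean-Field Ising Model,''
Statist. Probab. Lett. 81, 1094, 2011.

\bibitem{huang} H. W. Huang, Phys. Rev. A 8, 2553, 1973.

\bibitem{coulon} C. Coulon et al., Phys. Rev. B 76, 214422, 2007.

\bibitem{pini} M. G. Pini et al.,
``Finite-Size Effects on the Dynamic Susceptibility of CoPhOMe Single-Chain
Molecular Magnets in Presence of a Static Magnetic Field,''
arXiv:1105.3009, 2011.

\bibitem{bergman} D. J. Bergman, Phys. Rep. 43, 377, 1978.

\bibitem{milton} G. W. Milton, J. Appl. Phys. 52, 5286, 1981.

\bibitem{golden} K. Golden and G. Papanicolaou,
Commun. Math. Phys. 90, 473, 1983.

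\bibitem{doyle} P. G. Doyle and J. L. Snell,
\emph{Random Walks and Electric Networks},
Mathematical Association of America, 1984.

\bibitem{kubo} F. Kubo and T. Ando,
``Means of Positive Linear Operators,''
Math. Ann. 246, 205, 1980.

\bibitem{fkg} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre,
``Correlation Inequalities on Some Partially Ordered Sets,''
Commun. Math. Phys. 22, 89, 1971.

\end{thebibliography}
\end{document}
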